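\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Mod}{\mathbf{Mod}}
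\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\KMod}{\mathbf{KMod}}
\newcommand{\Mor}{\mathbf{Mor}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Kar}{\mathrm{Kar}}

\title{Separable Monadicity and Morita Equivalence\\ of Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of D\'ecoppet's theorem that three notions of Morita equivalence between fusion 2-categories agree. We first show that separable adjunctions between Karoubi complete module 2-categories are monadic. From this we deduce the existence of relative tensor products, the description of module 2-functors by bimodules, and the rigidity of dual tensor 2-categories. Finally, we show that a separable module 2-category is faithful exactly when it admits a separable adjunction onto the regular module, and the theorem follows. The proof applies to all compact semisimple tensor 2-categories over any field.
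\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Morita equivalence of fusion 1-categories can be expressed through bimodules over an algebra \cite{Mu}, through the endofunctors of a module 1-category \cite{O, EO}, or through the 2-category of all module 1-categories \cite{ENO}. In \cite{D8}, D\'ecoppet proved that the corresponding three notions agree for fusion 2-categories, and more generally for locally separable compact semisimple tensor 2-categories over a perfect field.

That proof starts from the relative tensor product, which is obtained by writing down a 2-condensation monad and checking its axioms with string diagrams. The Morita 3-category is then assembled, and adjoints of 2-functors are equipped with module structures by further diagrams. Finally, an inverse equivalence is built from an auxiliary algebra, which is analyzed with the categorified Ostrik theorem of \cite{D4}.

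In the present article, we replace these steps by one monadicity theorem. Let $\fC$ be a monoidal 2-category. An adjunction $f\dashv g$ of left $\fC$-module 2-functors, with $f:\fM\to\fN$, is called separable if its counit $\epsilon$ has a right adjoint $\epsilon^*$, and the counit of $\epsilon\dashv\epsilon^*$ has a section. We write $\fM\succeq\fN$ if such an adjunction exists. This relation is transitive and is preserved by 3-functors.

\begin{namedthm*}{Theorem \ref{thm:monadicity}}
Let $\fM$ and $\fN$ be Karoubi complete left $\fC$-module 2-categories. Then $\fM\succeq\fN$ if and only if $\fN$ is equivalent to the 2-category of modules over a separable pseudomonad on $\fM$.
\end{namedthm*}

\noindent In particular, if $\fC$ is Karoubi complete, then $\fM$ is separable exactly when $\fC\succeq\fM$. Monadicity also identifies module 2-functors with bimodules, and we check that composition has the universal property of the relative tensor product. The associativity and coherence of this product are therefore inherited from composition. We recover theorems 3.1.6, 3.2.8 and 5.1.2 of \cite{D8} in this way.

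\begin{namedthm*}{Theorem \ref{thm:morita3cat}}
If $\fC$ is Karoubi complete, then its separable algebras and their bimodules form a 3-category under the relative tensor product. The assignment $A\mapsto\Mod_{\fC}(A)$ extends to an equivalence, contravariant on 1-morphisms, from this 3-category to the 3-category $\LMod^{sep}(\fC)$ of separable left $\fC$-module 2-categories.
\end{namedthm*}

Now let $\fC$ be a compact semisimple tensor 2-category, and set $\fC^*_{\fM}:=\End_{\fC}(\fM)$ for $\fM$ separable. We prove that $\fM$ is faithful exactly when $\fM\succeq\fC$. For such an $\fM$, the module 2-categories $\fC$ and $\fM$ thus lie above the same objects, so that either can play the role of the regular module. This gives the main theorem.

\begin{namedthm*}{Theorem \ref{thm:main}}
Let $\fC$ and $\fD$ be compact semisimple tensor 2-categories over a field. The following conditions are equivalent:
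\begin{enumerate}
\item There is an equivalence of 3-categories $\LMod^{sep}(\fC)\simeq\LMod^{sep}(\fD)$.
\item We have $\fD^{mop}\simeq\fC^*_{\fM}$ as monoidal 2-categories for some faithful separable left $\fC$-module 2-category $\fM$.
\item We have $\fD\simeq\Bimod_{\fC}(A)$ as monoidal 2-categories for some faithful separable algebra $A$ in $\fC$.
\end{enumerate}
\end{namedthm*}

\noindent This is theorem 5.4.3 of \cite{D8}, without the hypotheses that the field be perfect and that $\fC$ and $\fD$ be locally separable. In the same generality, we show in theorem \ref{thm:dual} that $\fC^*_{\fM}$ is a compact semisimple tensor 2-category, which is theorem 5.3.2 of \cite{D8}.

Let us indicate where the ideas come from. Separable monadicity is known one categorical level lower, by \cite{Che} for 1-categories and by theorem A.3.1 of \cite{DR} inside a 2-category. Theorem \ref{thm:monadicity} categorifies these results. The principle that condensates behave like retracts is due to Gaiotto and Johnson-Freyd \cite{GJF}; see \cite{Kam} for a detailed treatment in dimension two. Kong and Zheng \cite{KZ} use this principle to study multifusion $n$-categories, under the assumptions on higher colimits made in \cite{GJF}. We need no such assumptions, as we only split condensations in 2-categories. Lemma \ref{lem:bar} belongs to the proof of Beck's theorem for pseudomonads \cite{LMV}. The object $C$ in proposition \ref{prop:faithful} is borrowed from the auxiliary algebra of \cite{D8}. Lastly, duals of bimodules have been constructed explicitly by Xu \cite{Xu} over special Frobenius algebras in a general semistrict monoidal 2-category, so we claim no priority for the generality of theorem \ref{thm:dual}.

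No result of \cite{D8} is used. We rely on the general facts about 3-categories, pseudomonads and Karoubi envelopes stated in section \ref{sec:prelim}, and on the facts about compact semisimple 2-categories stated in section \ref{sub:css}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Our 2-categories and 3-categories are weak, as are their functors and transformations. By the coherence theorem \cite{GPS, Gur}, we may compute in a 3-category as if it were a Gray-category, so that the only visible constraint is the interchanger. In a 3-category, juxtaposition denotes composition of 1-morphisms and whiskering, while $\circ$ denotes composition inside a Hom-2-category. A monoidal 2-category has product $\Box$ and unit $I$, and the superscript $mop$ reverses the product.

All 2-categories, including the Hom-2-categories of a 3-category, are assumed to be locally idempotent complete. This property passes to 2-categories of modules and of 2-functors, in which idempotents split componentwise. We write $\Cat$ for the 2-category of idempotent complete 1-categories. A 2-functor is fully faithful if it induces equivalences on Hom-categories.

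Sections \ref{sec:prelim} to \ref{sec:bimod} can be read either without linear structures or linearly over a field. In the second reading, monoidal products, actions and module 2-functors are linear in each variable. Auxiliary 2-functors, such as those with values in $\Cat$, are never required to be linear.

\subsection{Condensates}

Following \cite{GJF}, an object $Y$ of a 2-category is a \emph{condensate} of $X$ if there are 1-morphisms $p:X\to Y$ and $s:Y\to X$, and 2-morphisms $\phi:p\circ s\Rightarrow 1_Y$ and $\gamma:1_Y\Rightarrow p\circ s$ with $\phi\cdot\gamma=1$. Then $s\circ p$ is a 2-condensation monad on $X$, that is, a non-unital special Frobenius algebra in $\Hom(X,X)$, and $Y$ is said to split it. A 2-category is \emph{Karoubi complete} if all its 2-condensation monads split. We use two facts.

\begin{enumerate}
\item[(K1)] Two splittings of a 2-condensation monad are equivalent (theorem 2.3.2 of \cite{GJF}). Hence the essential image of a fully faithful 2-functor with Karoubi complete source is closed under condensates.
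\item[(K2)] Every 2-category $\fX$ has a 2-functor to a Karoubi complete 2-category $\Kar(\fX)$ such that restriction $\Fun(\Kar(\fX),\fY)\to\Fun(\fX,\fY)$ is an equivalence for all Karoubi complete $\fY$ (proposition 1.2.3 of \cite{D1}).
\end{enumerate}

A 1-morphism $p:X\to Y$ is \emph{separable} if it has a right adjoint $p^*$ whose counit has a section. In that case $Y$ is a condensate of $X$. Separable 1-morphisms are closed under composition and isomorphism, and are preserved by 2-functors. An algebra $A$ in a monoidal 2-category is \emph{separable} if its multiplication $m:A\Box A\to A$ is a separable 1-morphism of $A$-$A$-bimodules. This is the definition used in \cite{D7, D8}.

\begin{Lemma}\label{lem:retract}
Let $\theta:F\Rightarrow G$ be a 2-natural transformation between $\Cat$-valued 2-functors, both covariant or both contravariant on 1-morphisms. If $\theta_X$ is an equivalence and $Y$ is a condensate of $X$, then $\theta_Y$ is an equivalence.
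\end{Lemma}
\begin{proof}
Reversing 1-morphisms only exchanges $p$ and $s$, so we treat the covariant case. For $u,v$ in $F(Y)$, the map $F(s):\Hom(u,v)\to\Hom(F(s)u,F(s)v)$ has the retraction
$$k\mapsto F(\phi)_v\circ F(p)(k)\circ F(\gamma)_u.$$
The same holds for $G$, and $\theta$ intertwines these maps. Thus the map induced by $\theta_Y$ on $\Hom(u,v)$ is a retract of a bijection, and $\theta_Y$ is fully faithful. Given $w$ in $G(Y)$, choose $u$ with $\theta_X(u)\cong G(s)w$. Then $w$ is a retract of $G(p)G(s)w\cong\theta_Y(F(p)u)$. As $F(Y)$ is idempotent complete, $w$ is in the essential image of $\theta_Y$.
\end{proof}

\subsection{Adjunctions and Pseudomonads}\label{sub:pseudomonads}

An \emph{adjunction} $f\dashv g$ in a 3-category consists of 1-morphisms $f:x\to y$ and $g:y\to x$, a unit $\eta:1_x\to gf$, a counit $\epsilon:fg\to 1_y$, and isomorphisms $\epsilon f\circ f\eta\cong 1_f$ and $g\epsilon\circ\eta g\cong 1_g$ subject to the swallowtail equations. These equations can always be enforced by changing one of the two isomorphisms (see \cite{Pst} and section 5 of \cite{BV}), so we will not check them.

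A \emph{pseudomonad} $(T,m,i)$ on $x$ is an algebra in $\End(x)$, and it is separable if this algebra is. We recall the following from \cite{Mar, Lack, LMV}. An adjunction gives a pseudomonad $T=gf$ with $m=g\epsilon f$ and $i=\eta$. For $F$ with target $y$, the composite $gF$ is a left $T$-module with action $g\epsilon F$. For $F$ with source $y$, the composite $Ff$ is a right $T$-module with action $F\epsilon f$. If both apply, possibly for different adjunctions, we obtain a bimodule. All the associativity constraints of these structures are interchangers between two counits.

For a pseudomonad $T$ on a 2-category $\fX$, we write $\fX^T$ for the 2-category of $T$-modules, also called pseudoalgebras. The free and forgetful 2-functors form an adjunction with pseudomonad $T$, whose counit at $N$ is the action $a:TN\to N$. For any adjunction $f\dashv g$ with $f:\fX\to\fY$ and $T=gf$, the comparison 2-functor $\fY\to\fX^T$, $Y\mapsto gY$, commutes with the left adjoints, the right adjoints and the units.

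\subsection{Module 2-Categories}

Let $\fC$ be a monoidal 2-category. Left $\fC$-module 2-categories are 3-functors from the delooping of $\fC$ to the 3-category of 2-categories. They therefore form a 3-category $\LMod(\fC)$, with Hom-2-categories $\Fun_{\fC}(\fM,\fN)$; see \cite{Gur} for 3-categories of 3-functors, and \cite{D4} for the unpacked definitions. Three formal properties will be used.

\begin{enumerate}
\item[(M1)] Evaluation at $I$ is an equivalence $\Fun_{\fC}(\fC,\fN)\simeq\fN$, with inverse $N\mapsto(-)\Box N$. In particular, $\End_{\fC}(\fC)\simeq\fC^{mop}$ as monoidal 2-categories. This is the Yoneda lemma.
\item[(M2)] A module 2-functor whose underlying 2-functor is an equivalence is an equivalence in $\LMod(\fC)$, by transport of structure.
\item[(M3)] Let $T$ be a pseudomonad on $\fM$ in $\LMod(\fC)$. Then $\fC$ acts on $\fM^T$, the $T$-action on $C\Box N$ being $T(C\Box N)\simeq C\Box TN\to C\Box N$. The free-forgetful adjunction $f\dashv g$ lies in $\LMod(\fC)$, and $F\mapsto gF$ is an equivalence
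$$\Fun_{\fC}(\fP,\fM^T)\simeq\Fun_{\fC}(\fP,\fM)^{T(-)}$$
for every $\fP$. Indeed, an object or morphism of either side is one of $\Fun_{\fC}(\fP,\fM)$ together with a $T$-module structure on each of its values, compatible with the morphisms of $\fP$ and the action of $\fC$.
\end{enumerate}

By (M1), pseudomonads on $\fC$ are of the form $T=(-)\Box A$ for an algebra $A$ in $\fC$. Then $T$ is separable exactly when $A$ is, and $\fC^T$ is the module 2-category $\Mod_{\fC}(A)$ of right $A$-modules. We write $\KMod(\fC)$ for the full sub-3-category of $\LMod(\fC)$ on the Karoubi complete module 2-categories.

\begin{Lemma}\label{lem:complete}
If $\fN$ is Karoubi complete, then so are $\fN^T$ and $\Fun_{\fC}(\fM,\fN)$, for any pseudomonad $T$ on $\fN$ and any module 2-category $\fM$.
\end{Lemma}
\begin{proof}
Let $\fZ$ be one of these two 2-categories. Exchanging variables identifies $\Fun(\fX,\fZ)$ with $\Fun(\fX,\fN)^{T(-)}$, respectively with $\Fun_{\fC}(\fM,\Fun(\fX,\fN))$. The equivalence $\Fun(\Kar(\fX),\fN)\to\Fun(\fX,\fN)$ of (K2) commutes with $T$, respectively with the action of $\fC$. Hence $\Fun(\Kar(\fX),\fZ)\to\Fun(\fX,\fZ)$ is an equivalence. For $\fX=\fZ$, we find that the identity of $\fZ$ extends to a 2-functor $\Kar(\fZ)\to\fZ$. A 2-condensation monad of $\fZ$ splits in $\Kar(\fZ)$, and this 2-functor carries the splitting back to $\fZ$.
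\end{proof}

\section{Separable Adjunctions}

We show that every module over a separable pseudomonad is a condensate of a free module, and deduce the monadicity theorem.

\subsection{Bar Diagrams}

Let $T$ be a pseudomonad on a 2-category $\fX$, let $N$ be a $T$-module with action $a$, and let $P:\fX\to\fZ$ be a 2-functor with a right $T$-action $n:PT\Rightarrow P$. The \emph{bar diagram} $D_\bullet=PT^{\bullet}N$ is the truncated simplicial object of $\fZ$ with
$$D_0=PN,\qquad D_1=PTN,\qquad D_2=PTTN.$$
Its faces $D_1\to D_0$ are $d_0=n_N$ and $d_1=P(a)$, its faces $D_2\to D_1$ are $d_0=n_{TN}$, $d_1=P(m_N)$ and $d_2=PT(a)$, and its degeneracy is $P(i_N):D_0\to D_1$. The simplicial identities hold up to the structure isomorphisms of $T$, $N$ and $P$, which we suppress.

Given $\Phi:\fZ^{op}\to\Cat$, the descent category $\Desc\,\Phi(D_\bullet)$ consists of objects $u$ of $\Phi(D_0)$ with an isomorphism $\beta:d_1^*u\cong d_0^*u$ that is the identity along the degeneracy and satisfies $d_1^*\beta=d_0^*\beta\cdot d_2^*\beta$. This category is idempotent complete. For $\Phi=\Hom(-,Z)$, its objects are called \emph{balanced} 1-morphisms $D_0\to Z$. A balanced 1-morphism $t:D_0\to Z$ induces a functor
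$$t^*:\Phi(Z)\to\Desc\,\Phi(D_\bullet).$$
We call $t$ \emph{universal} if $t^*$ is an equivalence for all representable $\Phi$, and \emph{absolute} if it is one for all $\Phi$. Absolute balanced 1-morphisms are preserved by every 2-functor.

For an algebra $B$ in $\fC$, a right $B$-module $M$ and a left $B$-module $N$, the choice $T=B\Box(-)$ and $P=M\Box(-)$ gives the diagram $M\Box B^{\bullet}\Box N$. A universal balanced 1-morphism $M\Box N\to M\Box_BN$ is then precisely a relative tensor product in the sense of definition 3.1.3 of \cite{D8}.

\begin{Lemma}\label{lem:bar}
The action $a:TN\to N$, balanced by the associativity constraint of $N$, is absolute for the diagram $TT^\bullet N$ in $\fX$. It is universal for the same diagram viewed in $\fX^T$.
\end{Lemma}
\begin{proof}
We claim that $(u,\beta)\mapsto i_N^*u$ is inverse to $a^*$. One composite is isomorphic to the identity because $a\circ i_N\cong 1$. For the other, the 1-morphisms $h_0=i_{TN}:D_0\to D_1$ and $h_1=i_{TTN}:D_1\to D_2$ satisfy
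$$d_0h_0\cong 1,\quad d_1h_0\cong i_Na,\qquad d_0h_1\cong 1,\quad d_1h_1\cong h_0d_0,\quad d_2h_1\cong h_0d_1.$$
So $\xi:=h_0^*\beta$ is an isomorphism $a^*i_N^*u\cong u$, natural in $(u,\beta)$. Pulling the cocycle condition back along $h_1$ gives $d_0^*\xi=\beta\cdot d_1^*\xi$, which says that $\xi$ is a morphism of descent data.

By the definition of module morphisms, $\Hom_{\fX^T}(Y,Z)$ is the descent category of a diagram with terms $\Hom_{\fX}(T^kY,Z)$ for $k=0,1,2$, naturally in the module $Y$. Each term is a 2-functor of the underlying object of $Y$, so the first assertion applies to it. As descent categories are limits, they commute with each other, and the second assertion follows.
\end{proof}

\begin{Proposition}\label{prop:action}
If $T$ is separable, then for every $T$-module $N$ the action $a:TN\to N$ is a separable 1-morphism of $\fX^T$.
\end{Proposition}
\begin{proof}
Let $P$ be a $T$-$T$-bimodule in $\End(\fX)$. The left action makes $PT^\bullet N$ a diagram in $\fX^T$, which depends 2-functorially on $P$. Consider the 2-functor
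$$Z\mapsto\Desc\,\Hom_{\fX^T}(PT^\bullet N,Z).$$
For $P=T$, it is corepresented by $N$ through $a$, by the second part of lemma \ref{lem:bar}. For $P=TT$, the diagram is the image of $TT^\bullet N$ under the free 2-functor $\fX\to\fX^T$. By the first part of that lemma, it is then corepresented by $TN$ through $T(a)$.

By the Yoneda lemma, the corepresenting objects define a 2-functor to $\fX^T$ from the full sub-2-category of bimodules on $TT$ and $T$. It sends the separable 1-morphism $m$ to a separable 1-morphism $h:TN\to N$ such that $h\circ T(a)\cong a\circ m_N$. Precomposing with $i_{TN}\circ i_N$ gives $h\circ i_N\cong 1\cong a\circ i_N$ in $\fX$. Since $TN$ is free, $h\cong a$ in $\fX^T$.
\end{proof}

\subsection{Monadicity}

\begin{Definition}
An adjunction $f\dashv g$ in a 3-category, with $f:x\to y$, is \emph{separable} if its counit is a separable 1-morphism of $\End(y)$. We write $x\succeq y$ if there is such an adjunction.
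\end{Definition}

Separable adjunctions are preserved by 3-functors. They compose, because the counit of $f'f\dashv gg'$ is $\epsilon'\circ f'\epsilon g'$. Further, for any object $z$, precomposition gives a separable adjunction $(-)g\dashv(-)f$ from $\Hom(x,z)$ to $\Hom(y,z)$, with counit $(-)\epsilon$. Note also that, for a separable adjunction of 2-categories, every object $Y$ of the target is a condensate of $fgY$.

\begin{Lemma}\label{lem:comparison}
Let $f\dashv g$ and $f'\dashv g'$ be separable adjunctions of 2-categories, where $f:\fX\to\fY$ and $f':\fX'\to\fY'$, and $\fY$ is Karoubi complete. Let $J:\fX\to\fX'$ and $K:\fY\to\fY'$ be 2-functors with equivalences $Kf\simeq f'J$ and $g'K\simeq Jg$ under which $\eta'J\cong J\eta$. If $J$ is an equivalence, then so is $K$.
\end{Lemma}
\begin{proof}
The two adjunctions identify $K:\Hom(fX,Y)\to\Hom(KfX,KY)$ with the equivalence $J:\Hom(X,gY)\to\Hom(JX,JgY)$. Every object of $\fY$ is a condensate of some $fX$, so $K$ is fully faithful by lemma \ref{lem:retract}, applied to $\Hom(-,Y)\Rightarrow\Hom(K(-),KY)$. Every object of $\fY'$ is a condensate of some $f'JX\simeq KfX$, so $K$ is essentially surjective by (K1).
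\end{proof}

\begin{Theorem}\label{thm:monadicity}
Let $\fM$ and $\fN$ be objects of $\KMod(\fC)$.
\begin{enumerate}
\item If $T$ is a separable pseudomonad on $\fM$, then $\fM^T$ lies in $\KMod(\fC)$ and its free-forgetful adjunction is separable.
\item If $f\dashv g$ is a separable adjunction with $f:\fM\to\fN$, then $T=gf$ is separable and the comparison $\fN\to\fM^T$ is an equivalence.
\end{enumerate}
\end{Theorem}
\begin{proof}
For the first part, $\fM^T$ is Karoubi complete by lemma \ref{lem:complete}. By (M3), $F\mapsto gF$ is an equivalence
$$\End_{\fC}(\fM^T)\simeq\Fun_{\fC}(\fM^T,\fM)^{T(-)}.$$
It sends the counit $\epsilon$ to the action $g\epsilon:Tg\to g$ of the $T$-module $g$. This action is separable by proposition \ref{prop:action}, applied to the separable pseudomonad $T(-)$.

For the second part, $F\mapsto gFf$ is a 2-functor from $\End_{\fC}(\fN)$ to $T$-$T$-bimodules that sends $\epsilon$ to $m$. So $T$ is separable. The $T$-module $g$ defines the comparison as a module 2-functor by (M3). It is an equivalence by the first part, lemma \ref{lem:comparison} with $J$ the identity, and (M2).
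\end{proof}

With $\fC$ trivial, the theorem applies to plain Karoubi complete 2-categories. For $\fC$ Karoubi complete, we call a module 2-category \emph{separable} if it is equivalent to $\Mod_{\fC}(A)$ for a separable algebra $A$, and we write $\LMod^{sep}(\fC)$ for the full sub-3-category on these. Taking $\fM=\fC$ in the theorem gives the next statement.

\begin{Corollary}\label{cor:separable}
If $\fC$ is Karoubi complete, then $\LMod^{sep}(\fC)$ consists of those $\fN$ in $\KMod(\fC)$ for which $\fC\succeq\fN$.
\end{Corollary}

\section{Bimodules and the Relative Tensor Product}\label{sec:bimod}

In this section, $\fC$ is a Karoubi complete monoidal 2-category, and $A$, $B$, $C$ are separable algebras in it. We write $f_A\dashv g_A$ for the free-forgetful adjunction of $\Mod_{\fC}(A)$, and $\epsilon_A$ for its counit. We identify $\End_{\fC}(\fC)$ with $\fC^{mop}$, so that $g_Af_A$ is the algebra $A$.

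\subsection{Module 2-Functors as Bimodules}

\begin{Proposition}\label{prop:EW}
The assignment $F\mapsto g_BFf_A$, that is $F\mapsto F(A)$, is an equivalence
$$\bE:\Fun_{\fC}(\Mod_{\fC}(A),\Mod_{\fC}(B))\to\Bimod_{\fC}(A,B).$$
\end{Proposition}
\begin{proof}
Put $\fN=\Mod_{\fC}(B)$. The adjunction $(-)g_A\dashv(-)f_A$ from $\Fun_{\fC}(\fC,\fN)$ to $\Fun_{\fC}(\Mod_{\fC}(A),\fN)$ is separable, and both 2-categories are Karoubi complete by lemma \ref{lem:complete}. Under (M1), its pseudomonad is $A\Box(-)$ on $\fN$. By theorem \ref{thm:monadicity}, $F\mapsto Ff_A$ is therefore an equivalence onto the 2-category of left $A$-modules in $\Mod_{\fC}(B)$, which is $\Bimod_{\fC}(A,B)$.
\end{proof}

\begin{Lemma}\label{lem:counit}
Let $f\dashv g$ be a separable adjunction with $f:x\to y$ and $T=gf$. Then $\epsilon:fg\to 1_y$, balanced by the interchanger, is absolute for the diagram $fT^\bullet g$ in $\End(y)$.
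\end{Lemma}
\begin{proof}
Fix $\Phi:\End(y)^{op}\to\Cat$. The functors
$$(F\epsilon)^*:\Phi(F)\to\Desc\,\Phi(FfT^\bullet g)$$
are 2-natural in the object $F$ of $\End(y)$. For $F=fg$, the balanced 1-morphism $F\epsilon$ is the image under $f(-)$ of the action of the $T$-module $g$. So $(F\epsilon)^*$ is an equivalence in this case, by lemma \ref{lem:bar}. Since $1_y$ is a condensate of $fg$, lemma \ref{lem:retract} gives the case $F=1_y$.
\end{proof}

\begin{Proposition}\label{prop:tensor}
Let $F:\Mod_{\fC}(A)\to\Mod_{\fC}(B)$ and $G:\Mod_{\fC}(B)\to\Mod_{\fC}(C)$ be module 2-functors. The $A$-$C$-bimodule 1-morphism
$$t_{F,G}:=g_CG\epsilon_BFf_A:\ \bE(F)\Box\bE(G)\to\bE(GF)$$
is separable, and is an absolute $B$-balanced 1-morphism. In particular, it exhibits $\bE(GF)$ as $\bE(F)\Box_B\bE(G)$, both in $\Bimod_{\fC}(A,C)$ and in $\fC$.
\end{Proposition}
\begin{proof}
The 2-functor $X\mapsto\bE(GXF)$ on $\End_{\fC}(\Mod_{\fC}(B))$ sends $\epsilon_B$ to $t_{F,G}$, and the diagram $f_B(g_Bf_B)^\bullet g_B$ to $\bE(F)\Box B^\bullet\Box\bE(G)$. Now $\epsilon_B$ is separable, and it is absolute by lemma \ref{lem:counit}.
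\end{proof}

Take $A=C=I$. By proposition \ref{prop:EW}, we find that $M\Box_BN$ exists for every right $B$-module $M$ and left $B$-module $N$. As $t$ is separable, $M\Box_BN$ splits the 2-condensation monad $t^*\circ t$ on $M\Box N$.

\subsection{The Morita 3-Category}

Let us recall how the Morita 3-category $\Mor^{sep}(\fC)$ is specified in section 3.2 of \cite{D8}. Its objects are the separable algebras, the Hom-2-category from $B$ to $A$ is $\Bimod_{\fC}(A,B)$, and the identity on $A$ is $A$. Call a bimodule 1-morphism out of $P_1\Box\cdots\Box P_n$ multi-balanced if it is balanced in each of the $n-1$ places, and the balancings commute. The remaining structure is as follows.
\begin{enumerate}
\item[a.] Composition is the 2-functor determined by universal balanced bimodule 1-morphisms $t:P\Box Q\to P\Box_BQ$.
\item[b.] The unitors are induced by the actions. The associator is induced by the two universal multi-balanced 1-morphisms out of $P\Box Q\Box R$ obtained from $t$. Each comes with a (multi-)balanced 2-isomorphism witnessing this.
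\item[c.] The pentagonator and the three 2-unitors are the unique 2-isomorphisms compatible with these witnesses.
\end{enumerate}
Each item is determined by a universal property, so any two 3-categories meeting this specification are canonically equivalent. We do not assume that one exists.

\begin{Theorem}\label{thm:morita3cat}
The 3-category $\Mor^{sep}(\fC)$ exists, and $A\mapsto\Mod_{\fC}(A)$ extends to an equivalence $\Mor^{sep}(\fC)\simeq\LMod^{sep}(\fC)$, contravariant on 1-morphisms. In particular, there is an equivalence of monoidal 2-categories
$$\End_{\fC}(\Mod_{\fC}(A))\simeq\Bimod_{\fC}(A)^{mop}.$$
\end{Theorem}
\begin{proof}
Transport the 3-category structure of $\LMod^{sep}(\fC)$ along the equivalences $\bE$ of proposition \ref{prop:EW}. The result is a 3-category of separable algebras and bimodules, which is contravariantly equivalent to $\LMod^{sep}(\fC)$ by construction. We have to show that it meets the specification. It suffices to consider bimodules of the form $\bE(F)$, and to compute in a Gray-category. The composite of $\bE(F)$ and $\bE(G)$ is then $\bE(GF)$, and all the constraints in b and c are identities.

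Condition a holds by proposition \ref{prop:tensor}, since $t_{F,G}$ is 2-natural in $F$ and $G$. Next, each bracketing of a composable sequence $F_1,\dots,F_n$ gives a composite of the 1-morphisms $t$ of the form
$$\bE(F_1)\Box\cdots\Box\bE(F_n)\to\bE(F_n\cdots F_1).$$
This composite is universal among multi-balanced 1-morphisms. Indeed, each $t$ is absolute, so the iterated descent category can be computed one place at a time. Explicitly, the composite removes the $n-1$ inner pairs $fg$ from the word
$$gF_n\,fg\,F_{n-1}\,fg\cdots fg\,F_1f$$
by applying counits in some order, where we omit the subscripts of $f$ and $g$. Any two orders are related by interchangers, and we take these as the witnesses for the associator. Since $\bE(1)=gf$, the 1-morphisms $t_{1,G}$ and $t_{F,1}$ are the actions, balanced by their associativity constraints. So we take identities as the witnesses for the unitors.

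It remains to see that the witnesses are multi-balanced bimodule 2-morphisms, and that identities satisfy c. The balancings, the associativity constraints of the bimodules, and the bimodule structure of $t$ are themselves interchangers between counits. Each required equation therefore compares two composites of interchangers that reorder the same counits, applied in disjoint positions of one word. Two such composites with the same source and target are equal, by naturality of the interchanger.
\end{proof}

\section{Duals and Morita Equivalence}

From now on, we work linearly over an arbitrary field, and $\fC$ is a compact semisimple tensor 2-category.

\subsection{Compact Semisimple Tensor 2-Categories}\label{sub:css}

We recall the terminology of \cite{DR, D5}. A linear 2-category is compact semisimple if it is Karoubi complete and locally finite semisimple, has direct sums of objects and both adjoints for 1-morphisms, and has finitely many connected components. A tensor 2-category is a linear monoidal 2-category whose objects have left and right duals. Fusion 2-categories are examples of compact semisimple tensor 2-categories.

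By proposition 1.1.7 of \cite{D5}, the unit is a finite direct sum $I\simeq\boxplus_jI_j$ of simple objects, that is, of objects whose identity 1-morphism is simple. We write $\iota_j:I_j\to I$ for the inclusions and $\pi_j:I\to I_j$ for the projections, which are their right adjoints. A module 2-category $\fM$ is \emph{faithful} if each $I_j$ acts on it by a non-zero 2-functor. An algebra $A$ is faithful if $\Mod_{\fC}(A)$ is.

For a separable algebra $A$ in $\fC$, the 2-categories $\Mod_{\fC}(A)$ and $\Bimod_{\fC}(A)$ are compact semisimple (section 3.1 of \cite{D7}). We use this for two purposes only. It shows that our separable module 2-categories are those of \cite{D8}, which are required to be compact semisimple, and it gives the semisimplicity assertion of theorem \ref{thm:dual}.

\begin{Lemma}\label{lem:ambi}
Let $f\dashv g$ be an adjunction in $\KMod(\fC)$ with $f:\fC\to\fM$, whose counit $\epsilon$ has a right adjoint. Then its unit $\eta$ has a right adjoint, and there is an adjunction $g\dashv f$ with unit $\epsilon^*$ and counit $\eta^*$.
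\end{Lemma}
\begin{proof}
The unit is a 1-morphism of $\End_{\fC}(\fC)\simeq\fC^{mop}$, so it has a right adjoint. Taking right adjoints in $\epsilon f\circ f\eta\cong 1$ and $g\epsilon\circ\eta g\cong 1$ gives $f\eta^*\circ\epsilon^*f\cong 1$ and $\eta^*g\circ g\epsilon^*\cong 1$.
\end{proof}

\subsection{Dual Tensor 2-Categories}

For a separable module 2-category $\fM$, we write $\fC^*_{\fM}:=\End_{\fC}(\fM)$. We now show that this is a tensor 2-category, although the proof of theorem \ref{thm:main} does not depend on this fact. The following lemma is a case of the principle that dualizability passes to condensates (see section 4.1 of \cite{GJF}).

\begin{Lemma}\label{lem:adjoints}
In a 3-category with Karoubi complete Hom-2-categories, let $F_0:x\to y$ have a right, respectively left, adjoint. Then so does every condensate of $F_0$ in $\Hom(x,y)$.
\end{Lemma}
\begin{proof}
By reversing 1-morphisms, it is enough to treat right adjoints. The presheaf $G\mapsto\Hom(FG,1_y)$ on $\Hom(y,x)$ depends 2-functorially on $F$, and is representable for $F=F_0$. By (K1) for the Yoneda embedding, it is representable for every condensate $F$ of $F_0$, say by $F^R$ with universal element $c:FF^R\to 1_y$. On the full sub-2-category of these condensates, $F\mapsto F^R$ is a contravariant 2-functor. For $G:z\to x$ and $K:z\to y$, the functor
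$$\Hom(G,F^RK)\to\Hom(FG,K),\qquad u\mapsto cK\circ Fu,$$
is 2-natural in $F$. It is an equivalence for $F_0$, hence for all such $F$ by lemma \ref{lem:retract}. Taking $G=1_x$ and $K=F$, we obtain $u:1_x\to F^RF$ with $cF\circ Fu\cong 1$. For $G=F^R$ and $K=1_y$, both $F^Rc\circ uF^R$ and the identity are sent to $c$, up to isomorphism, so they are isomorphic. Thus $F\dashv F^R$.
\end{proof}

\begin{Theorem}\label{thm:dual}
For every separable algebra $A$ in $\fC$, the monoidal 2-category $\fC^*_{\Mod_{\fC}(A)}\simeq\Bimod_{\fC}(A)^{mop}$ is a compact semisimple tensor 2-category.
\end{Theorem}
\begin{proof}
By theorem \ref{thm:morita3cat} and section \ref{sub:css}, only the existence of duals is left. Let $F$ be a module 2-endofunctor of $\Mod_{\fC}(A)$, and write $f\dashv g$ for the free-forgetful adjunction. As this adjunction is separable, $F$ is a condensate of $f(gFf)g$. Both $f$ and $g$ have left and right adjoints by lemma \ref{lem:ambi}. So does $gFf$, which is an object of the rigid monoidal 2-category $\End_{\fC}(\fC)\simeq\fC^{mop}$. Hence $F$ has both adjoints by lemma \ref{lem:adjoints}.
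\end{proof}

\subsection{Morita Equivalence}

The main theorem follows from two propositions. The first is formal, and only the second uses semisimplicity and duals.

\begin{Proposition}\label{prop:basechange}
Let $\fM$ be an object of $\KMod(\fC)$, and put $\fD:=\End_{\fC}(\fM)^{mop}$. The 3-functor $\bH:=\Fun_{\fC}(\fM,-)$ is an equivalence from the full sub-3-category of $\KMod(\fC)$ on those $\fN$ with $\fM\succeq\fN$ to $\LMod^{sep}(\fD)$.
\end{Proposition}
\begin{proof}
By lemma \ref{lem:complete}, $\bH$ takes values in $\KMod(\fD)$, where $\fD$ acts by precomposition. It sends $\fM$ to the regular module $\fD$. If $\fM\succeq\fN$, then $\fD\succeq\bH(\fN)$, so $\bH(\fN)$ is separable by corollary \ref{cor:separable}.

A separable algebra $B$ in $\fD$ is the same thing as a separable pseudomonad $T$ on $\fM$. We have $\fM\succeq\fM^T$ by theorem \ref{thm:monadicity}. Moreover, (M3) gives an equivalence
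$$\bH(\fM^T)\simeq\End_{\fC}(\fM)^{T(-)}=\Mod_{\fD}(B),$$
which commutes with precomposition. So $\bH$ is essentially surjective.

Finally, let $f\dashv g$ be a separable adjunction with $f:\fM\to\fN$, and let $\fP$ be in $\KMod(\fC)$. Consider the 2-functors induced by $\bH$,
$$J:\Fun_{\fC}(\fM,\fP)\to\Fun_{\fD}(\fD,\bH(\fP)),$$
$$K:\Fun_{\fC}(\fN,\fP)\to\Fun_{\fD}(\bH(\fN),\bH(\fP)).$$
The composite of $J$ with evaluation at the unit is the identity of $\bH(\fP)$, so $J$ is an equivalence by (M1). The sources of $J$ and $K$ are related by the separable adjunction $(-)g\dashv(-)f$, and their targets by $(-)\bH(g)\dashv(-)\bH(f)$. Since $\bH$ is a 3-functor, $J$ and $K$ commute with these adjoints and their units. Hence $K$ is an equivalence by lemmas \ref{lem:complete} and \ref{lem:comparison}.
\end{proof}

\begin{Proposition}\label{prop:faithful}
A separable left $\fC$-module 2-category $\fM$ is faithful if and only if $\fM\succeq\fC$.
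\end{Proposition}
\begin{proof}
Note that a condensate of a zero object is zero. Suppose that $f\dashv g$ is a separable adjunction with $f:\fM\to\fC$. Then $I_j$ is a condensate of $I_j\Box fg(I)\simeq f(I_j\Box g(I))$. So $I_j\Box g(I)\neq 0$ for every $j$, and $\fM$ is faithful.

Conversely, suppose that $\fM$ is faithful, and let $f_0\dashv g_0$ be a separable adjunction with $f_0:\fC\to\fM$ and counit $\epsilon_0$. Choose objects $M_j$ with $I_j\Box M_j\neq 0$, and put $C:=\boxplus_jg_0(M_j)$. Each $M_j$ is a condensate of $f_0(C)$, so $I_j\Box f_0(C)\neq 0$ for every $j$.

Since $\fC$ is rigid, $r:=(-)\Box C$ has a right adjoint $r'$ in $\End_{\fC}(\fC)$, and the counit $\epsilon_r$ has a right adjoint because all 1-morphisms of $\fC$ do. Therefore the counit $\epsilon_0\circ f_0\epsilon_rg_0$ of the composite adjunction
$$f:=f_0r\ \dashv\ r'g_0=:g$$
has a right adjoint. View the unit of this adjunction as a 1-morphism $\eta:I\to gf(I)$ of $\fC$. By lemma \ref{lem:ambi}, we have $g\dashv f$ with counit $p:=\eta^*$. It suffices to prove that $p$ is separable.

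The transpose of $\eta\circ\iota_j$ under $f\dashv g$ is $f(\iota_j)$. This 1-morphism has a retraction, and its source $f(I_j)\simeq I_j\Box f_0(C)$ is non-zero. So $\eta\circ\iota_j$ is non-zero, and so is its right adjoint $\pi_j\circ p$.

Let $c:p\circ p^*\Rightarrow 1_I$ be the counit. The 1-category $\Hom_{\fC}(I,I)$ is semisimple, and $1_I$ is the direct sum of the simple objects $\iota_j\circ\pi_j$. If $c$ had no section, there would thus be a split epimorphism $q:1_I\Rightarrow\iota_j\circ\pi_j$ with $q\cdot c=0$ for some $j$. Whisker this equation with $p$. The 2-morphism $c\circ p$ is a split epimorphism by a triangle identity, and $q\circ p$ is one too. As their composite is zero, we get $\iota_j\circ\pi_j\circ p=0$. This contradicts $\pi_j\circ p\neq 0$, so $p$ is separable.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\fC$ and $\fD$ be compact semisimple tensor 2-categories over a field. The following conditions are equivalent:
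\begin{enumerate}
\item There is an equivalence of 3-categories $\LMod^{sep}(\fC)\simeq\LMod^{sep}(\fD)$.
\item We have $\fD^{mop}\simeq\fC^*_{\fM}$ as monoidal 2-categories for some faithful separable left $\fC$-module 2-category $\fM$.
\item We have $\fD\simeq\Bimod_{\fC}(A)$ as monoidal 2-categories for some faithful separable algebra $A$ in $\fC$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Conditions 2 and 3 are equivalent by theorem \ref{thm:morita3cat}, with $\fM\simeq\Mod_{\fC}(A)$.

Assume 2. We have $\fC\succeq\fM$ by corollary \ref{cor:separable}, and $\fM\succeq\fC$ by proposition \ref{prop:faithful}. By transitivity, an object $\fN$ of $\KMod(\fC)$ satisfies $\fM\succeq\fN$ if and only if it satisfies $\fC\succeq\fN$, that is, if and only if it is separable. Proposition \ref{prop:basechange} now gives 1.

Assume 1, and let $\fM$ be the object of $\LMod^{sep}(\fC)$ corresponding to the regular module $\fD$. Then $\fC^*_{\fM}\simeq\End_{\fD}(\fD)\simeq\fD^{mop}$. We have $\fD\succeq\fP$ for every $\fP$ in $\LMod^{sep}(\fD)$, and in particular for the one corresponding to $\fC$. Hence $\fM\succeq\fC$, and $\fM$ is faithful by proposition \ref{prop:faithful}. This gives 2.
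\end{proof}

\begin{Remark}
If $I$ is simple, one can take $C=I$ in the proof of proposition \ref{prop:faithful}. In general one cannot. For instance, let $\fC$ consist of $2\times 2$ matrices of finite semisimple 1-categories over $\mathbb{C}$, and let $A=I_1$. Then $\Mod_{\fC}(A)$ is the faithful module 2-category of columns, but the unit $I\to A$ vanishes on $I_2$.
\end{Remark}

\end{document}
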